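\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sw}{\mathrm{sw}}

\begin{document}

\title[Denominators of ramification breaks]{Denominators of ramification breaks and the converse to the Hasse--Arf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upper ramification breaks of an abelian extension of local fields are integers. Elder and Keating proved that when the residue characteristic $p$ is odd, this property characterizes the abelian groups among all inertia groups. We settle the remaining case $p=2$. The converse to the Hasse--Arf theorem still holds in characteristic $0$, and in characteristic $2$ we determine exactly the groups for which it fails. We also prove a Hasse--Arf theorem for groups of bounded rank: if every subgroup of the wild inertia group is generated by $d$ elements, then the denominators of the breaks are bounded in terms of $p$ and $d$ alone. Conversely, a bound on the denominators for a $p$-group bounds the ranks of its images under irreducible complex representations.
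\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\label{s:intro}

We study what the Galois group of an extension of local fields says about the denominators of its ramification breaks. Fix an algebraically closed field $k$ of characteristic $p>0$. By a \emph{local field} we mean a complete discretely valued field with residue field $k$. A \emph{$G$-extension} is a Galois extension $L/K$ of local fields whose group is isomorphic to the finite group $G$. Such an extension is totally ramified, so $G=P\rtimes C$ with $P$ a $p$-group and $C$ cyclic of order prime to $p$. A \emph{break} of $L/K$ is a number $u\ge 0$ at which the filtration of $G$ in the upper numbering jumps.

The Hasse--Arf theorem states that the breaks are integers when $G$ is abelian. Serre \cite{SerreArtin} found an extension with quaternion group of order $8$ which has the break $3/2$. We consider two questions about general $G$.
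\begin{enumerate}
\item[1.] For which $G$ are the breaks always integers?
\item[2.] Which invariant of $G$ controls the size of their denominators?
\end{enumerate}

\begin{dfn}
\label{dfn:HA}
The group $G=P\rtimes C$ is a \emph{Hasse--Arf group in characteristic $p$} (resp.\ \emph{in characteristic $0$}) if every break of every $G$-extension of local fields of characteristic $p$ (resp.\ $0$) is an integer.
\end{dfn}

Our first result answers the first question.

\begin{thm}
\label{thm:classify}
Let $G=P\rtimes C$ be as above.
\begin{enumerate}
\item[a.] $G$ is a Hasse--Arf group in characteristic $0$ if and only if it is abelian.
\item[b.] $G$ is a Hasse--Arf group in characteristic $p$ if and only if $G=P\times C$ and every quotient of $P$ with cyclic center is of one of the following kinds:
\begin{enumerate}
\item[1.] A cyclic group.
\item[2.] A dihedral group of order at least $8$, when $p=2$.
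\item[3.] A semi-dihedral group of order at least $16$, when $p=2$.
\item[4.] A generalized quaternion group of order at least $16$, when $p=2$.
\end{enumerate}
\end{enumerate}
\end{thm}

For odd $p$ the condition in (b) says that $G$ is abelian, and the theorem is then the converse to the Hasse--Arf theorem proved by Elder and Keating \cite{EK}. Their result leaves open the case $p=2$. Our proof treats all $p$ together. A converse of a different kind, concerning the composita of one extension with abelian extensions, is due to Fesenko \cite{Fesenko}. Integrality for the groups in (2)--(4) amounts to parity statements which Chinburg, Guralnick and Harbater proved by class field theory \cite[\S 15]{CGH2}. We give a direct proof of these in \S\ref{s:maxclass}.

The class of groups in (b) is not closed under subgroups or products when $p=2$. It contains the generalized quaternion group $Q_{16}$ but not $Q_8$. If $D_8$ is the dihedral group of order $8$, it contains $D_8\times\Z/2$ but not $D_8\times\Z/4$.

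We turn to the second question. Recall that the \emph{rank} of a finite group is the least $d$ such that every subgroup can be generated by $d$ elements. For $d\ge1$ put
$$s(d)=2d\lceil\log_2 d\rceil+5d+4 .$$

\begin{thm}
\label{thm:rank}
Let $L/K$ be a $G$-extension of local fields of any characteristic, and suppose that the wild inertia group $P$ has rank at most $d$. For each break $u$ of $L/K$ there is an integer $j$ with $1\le j\le d$ such that
$$p^{s(d)}\,(p^j-1)\,u\in\Z .$$
\end{thm}

\begin{cor}
\label{cor:GL}
For each $n\ge1$ there is an integer $D\ge1$, depending only on $n$ and $p$, with the following property. For every local field $K$ and every $m\ge1$, each Galois extension of $K$ whose group embeds in $\mathrm{GL}_n(\Z/p^m)$ has all of its breaks in $D^{-1}\Z$.
\end{cor}

This applies, for example, to the $p^m$-division fields of all abelian varieties of a given dimension.

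The classical bound on denominators is Artin's theorem on the integrality of conductors \cite[Chap.~VI]{corps}. It shows that the denominator of a break divides the degree of an irreducible character of $G$. These degrees are unbounded in bounded rank. For instance, the Heisenberg group over $\Z/p^m$ has rank at most $3$ and has irreducible characters of degree $p^m$. Sen \cite{Sen} compared the ramification filtration with the Lie filtration for a $p$-adic Lie extension in characteristic $0$, with constants depending on the extension. We know of no earlier bound on denominators which is uniform in the sense of Corollary \ref{cor:GL}.

Theorem \ref{thm:rank} has a converse, which shows that rank is the invariant that matters for $p$-groups.

\begin{dfn}
\label{dfn:D}
Let $G$ be a non-trivial finite $p$-group. Let $D(G)$ be the least positive integer $D$ such that the breaks of all $G$-extensions lie in $D^{-1}\Z$. Let $\rho(G)$ be the largest rank of a quotient of $G$ with cyclic center.
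\end{dfn}

The quotients in this definition are the images of the irreducible complex representations of $G$.

\begin{thm}
\label{thm:converse}
For every non-trivial finite $p$-group $G$,
$$\sqrt{\rho(G)/12}\ \le\ D(G)\ \le\ p^{s(\rho(G))}.$$
Thus $D$ is bounded on a family of $p$-groups if and only if $\rho$ is bounded on it.
\end{thm}

Example \ref{ex:sharp} shows that the factor $p^j-1$ in Theorem \ref{thm:rank} is needed. It also shows that $s(d)$ cannot be replaced by anything smaller than $\lfloor d/2\rfloor$. We do not determine the best exponent.

\begin{question}
Does Theorem \ref{thm:rank} hold with $s(d)$ replaced by a linear function of $d$?
\end{question}

\begin{rem}
Theorem \ref{thm:rank} and Corollary \ref{cor:GL} hold for all perfect residue fields, because the non-negative breaks are unchanged on passing to the completed maximal unramified extension. When $k=\overline{\F}_p$, each extension we construct descends to a totally ramified $G$-extension of a field with finite residue field.
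\end{rem}

The paper is arranged as follows. In \S\ref{s:prelim} we fix notation and recall some facts about ramification groups.

Theorem \ref{thm:rank} is proved in \S\ref{s:invariant}--\S\ref{s:proofrank}. In \S\ref{s:invariant} we construct an element of $L$ which is almost invariant under $G$ and whose valuation is the largest break plus $1$. A suitable power of this element is close to $K$. This bounds the denominator of the break in terms of the average of $1/|G^x|$. In \S\ref{s:powers} we bound this average from below, after passing to a subgroup of bounded index.

In \S\ref{s:twist} we construct non-integral breaks by twisting an extension by cocycles with values in an abelian normal subgroup. This succeeds in a group with cyclic center unless the subgroup is cyclic or a Klein four group. The groups which escape the construction are treated in \S\ref{s:maxclass}, and Theorems \ref{thm:classify} and \ref{thm:converse} are proved in \S\ref{s:end}. The facts we need about conductors of Witt vectors are collected in the Appendix.

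\section{Ramification groups.}
\label{s:prelim}

Our reference for this section is \cite[Chap.~IV]{corps}.

\begin{notn}
\label{notn:basic}
Let $L/K$ be a $G$-extension. Let $t$ and $\pi$ be uniformizers of $K$ and $L$, and let $\Gamma_K$ be the absolute Galois group of $K$. We write $v$ for the valuation with $v(t)=1$ and $v_L$ for the one with $v_L(\pi)=1$. Put $e=v(p)$, so that $e=\infty$ in characteristic $p$. For $g\in G$ let $i(g)=v_L(g\pi/\pi-1)$. The lower ramification groups are $G_x=\{g:i(g)\ge x\}$. The upper ones are defined by $G^{\varphi_{L/K}(x)}=G_x$, where
\begin{equation}
\label{eq:herbrand}
\varphi_{L/K}(x)=\frac1{|G|}\sum_{g\in G}\min(i(g),x)\qquad(x\ge0).
\end{equation}
Suppose $G\ne1$. Let $l$ be the largest value of $i(g)$ for $g\neq1$, and put
$$\delta=\frac1{|G|}\sum_{g\ne1}i(g),\qquad h=\frac{l}{|G|}.$$
\end{notn}

If $u=\varphi_{L/K}(l)$ is the largest break and $\mathfrak D$ is the different of $L/K$, then
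\begin{equation}
\label{eq:basic}
u=\delta+h,\qquad h=\int_0^u\frac{dx}{|G^x|},\qquad v(\mathfrak D)=\delta+1-\frac1{|G|}.
\end{equation}
In characteristic $p$ the different is generated by $dt/d\pi$, so
\begin{equation}
\label{eq:dlog}
v\left(\frac{dt/t}{d\pi/\pi}\right)=\delta .
\end{equation}
If $M$ is a normal subgroup of $G$ with fixed field $E$, then
\begin{equation}
\label{eq:trans}
\varphi_{L/K}=\varphi_{E/K}\circ\varphi_{L/E},\quad (G/M)^x=G^xM/M,\quad M^x=M\cap G^{\varphi_{E/K}(x)}.
\end{equation}

For $i\ge1$ the group $G_i/G_{i+1}$ embeds in the additive group of $k$. Conjugation by $P$ is trivial on it, and $C$ acts on it through the $i$-th power of a faithful character $C\to k^*$. In particular, the last non-trivial ramification group of a $p$-group is central.

For a group $M$, let $\mho_i(M)$ be the subgroup generated by the $p^i$-th powers of its elements.

\begin{lemma}
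\label{lem:abelian}
If $G$ is an abelian $p$-group and $x>0$, then $\mho_1(G^x)\subset G^{\min(px,\,x+e)}$.
\end{lemma}

\begin{proof}
Consecutive breaks $u_i<u_{i+1}$ of a cyclic $p$-extension satisfy $u_{i+1}\ge\min(pu_i,u_i+e)$; see \cite[\S 4]{Fontaine}. So if $\chi$ is a character of $G$ and $\chi^p$ is non-trivial on $G^x$, then $\chi$ is non-trivial on $G^{\min(px,x+e)}$. The lemma follows by duality.
\end{proof}

We will use the following known existence results.

\begin{lemma}
\label{lem:exist}
Let $K$ be a local field.
\begin{enumerate}
\item[a.] Let $\tilde G\to G$ be a surjection of finite $p$-groups. Every continuous surjection $\Gamma_K\to G$ lifts to a continuous surjection $\Gamma_K\to\tilde G$.
\item[b.] Every group $P\rtimes C$ is the Galois group of an extension of $k((t))$.
\item[c.] For every $G$-extension of $k((t))$ there is a $G$-extension of local fields of characteristic $0$ with the same breaks.
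\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the maximal pro-$p$ quotient of $\Gamma_K$ is free of infinite rank; see \cite[Chap.~II]{CG}. Part (b) follows from \cite[Lemma 2.10]{CGH1}. For (c), let $K'$ be obtained from the fraction field of $W(k)$ by adjoining an $N$-th root of $p$, and let $K=k((t))$. Deligne \cite{Deligne} constructs an isomorphism $\Gamma_K/\Gamma_K^N\cong\Gamma_{K'}/\Gamma_{K'}^N$ which respects the upper filtrations. It suffices to take $N$ larger than all the breaks.
\end{proof}

\begin{cor}
\label{cor:quot}
Let $G$ be a $p$-group and $K$ a local field. A number $u$ is a break of some $G$-extension of $K$ if and only if it is a break of an extension of $K$ whose group is a quotient of $G$ with cyclic center.
\end{cor}

\begin{proof}
If $u$ is a break, choose an irreducible complex representation of $G$ which is non-trivial on $G^u$ and trivial on $G^x$ for all $x>u$. Its image has cyclic center, and has $u$ as a break by (\ref{eq:trans}). The converse follows from Lemma \ref{lem:exist}(a) and (\ref{eq:trans}).
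\end{proof}

\begin{example}
\label{ex:sharp}
The group of maps $x\mapsto ax+b$ with $a\in\F_{p^d}^*$ and $b\in\F_{p^d}$ acts on $k((1/x))$. Its wild inertia group has rank $d$, and its positive break is $1/(p^d-1)$.

Now let $q=p^n$, and let $L$ be the extension of $k((1/x))$ defined by $y^p-y=x^{q+1}$. Suppose $a^{q^2}+a=0$. Then
$$(x+a)^{q+1}-x^{q+1}=a^qx-(a^qx)^q+a^{q+1}$$
has the form $f^p-f$ with $f\in k[x]$, so $x\mapsto x+a$ lifts to $L$. These lifts form a group $G$ of order $p^{2n+1}$. The group of translations has the single break $1$, and $L/k((1/x))$ has the break $q+1$. So $G$ has the break $1+q/q^2=1+p^{-n}$. In particular $G$ is not abelian, and its rank is at most $2n$. For $p=2$ and $n=1$ the group is $Q_8$.
\end{example}

\section{Almost invariant elements.}
\label{s:invariant}

In this section $G$ is a non-trivial $p$-group and $u$ is the largest break of a $G$-extension $L/K$. Our goal is the following bound.

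\begin{prop}
\label{prop:denominator}
Let $s\ge1$ be an integer such that $p^sh\ge\min(u,e)$. Then $p^{s+2}u\in\Z$.
\end{prop}

We need two lemmas.

\begin{lemma}
\label{lem:element}
Suppose $e\ge2$. There is an $a\in L^*$ such that $v(a)=u+1$ and
$$v(g(a)/a-1)\ge\min(h,e-1)\quad\text{for all }g\in G.$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the module of continuous differentials of $O_L$ over $W(k)$. It is generated by $d\pi$. Its annihilator $\mathfrak a$ is zero in characteristic $p$, and is the absolute different of $L$ in characteristic $0$. The absolute different of $K$ has valuation at least $e-1$, so in both cases
$$v(\mathfrak a)\ge v(\mathfrak D)+e-1>v(\mathfrak D).$$
Choose $y\in O_L$ with $dt=y\,d\pi$. Since $\Omega/O_L\,dt\cong O_L/\mathfrak D$, we have $yO_L+\mathfrak a=\mathfrak D$. Hence $v(y)=v(\mathfrak D)$.

Choose $z\in G$ with $i(z)=l$; then $z$ is central. Put $\Delta=z\pi-\pi$ and $a=y\Delta$. We have $v(\Delta)=h+1/|G|$, so $v(a)=u+1$ by (\ref{eq:basic}).

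Let $g\in G$. Write $g\pi=\gamma(\pi)$ with $\gamma\in W(k)[[X]]$, and put $\kappa=\gamma'(\pi)$. Then $d(g\pi)=\kappa\,d\pi$, and $\kappa$ is a unit because $d(g\pi)$ also generates $\Omega$. Since $g$ commutes with $z$,
\begin{equation}
\label{eq:Delta}
g(\Delta)=\gamma(\pi+\Delta)-\gamma(\pi)\equiv\kappa\Delta\pmod{\Delta^2}.
\end{equation}
Since $g$ fixes $dt$, we have $g(y)\kappa\,d\pi=y\,d\pi$, that is,
\begin{equation}
\label{eq:y}
g(y)\kappa\equiv y\pmod{\mathfrak a}.
\end{equation}
Now $g(a)/a$ is the product of $g(\Delta)/(\kappa\Delta)$ and $g(y)\kappa/y$. By (\ref{eq:Delta}) and (\ref{eq:y}), these factors differ from $1$ by elements of valuation at least $h$ and $e-1$ respectively.
\end{proof}

The first case of the next lemma is the trace argument of Tate \cite{Tate}.

\begin{lemma}
\label{lem:ax}
Let $b\in L^*$, and suppose that $v(g(b)/b-1)\ge\mu$ for all $g\in G$. If $\mu>\delta$ or $\mu>2e$, then $v(b)\in\Z$.
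\end{lemma}

\begin{proof}
It suffices to find $b_0\in K$ with $v(b-b_0)>v(b)$.

Suppose $\mu>\delta$. Let $f$ be the minimal polynomial of $\pi$ over $K$, and put $x=-f(0)/(\pi f'(\pi))$. The partial fraction expansion of $1/f$ shows that $\Tr_{L/K}(x)=1$, and (\ref{eq:basic}) gives $v(x)=-\delta$. For $b_0=\Tr_{L/K}(xb)$ we have
$$b_0-b=\sum_{g\in G}g(x)\,(g(b)-b),$$
which has valuation at least $v(b)+\mu-\delta$.

Suppose $\mu>2e$, so that $K$ has characteristic $0$. Ax's theorem \cite[Prop.~1]{Ax} gives a $b_0\in K$ with
$$v(b-b_0)\ge\min_{g\in G}v(g(b)-b)-\frac{pe}{(p-1)^2}\ge v(b)+\mu-2e.\qedhere$$
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:denominator}.}
\medbreak
A tame base change of degree $p+1$ leaves $G$ unchanged and multiplies $u$, $h$ and $e$ by $p+1$. It does not change the denominator of $u$, which is a power of $p$. So we may assume $e\ge2$.

If $v(x-1)\ge\mu>0$, then
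\begin{equation}
\label{eq:power}
v(x^p-1)\ge\min(p\mu,\mu+e).
\end{equation}
Let $a$ be as in Lemma \ref{lem:element} and put $b=a^{p^s}$. Applying (\ref{eq:power}) $s$ times gives
$$v(g(b)/b-1)\ge\min(p^sh,\ p^s(e-1),\ e)\ge\min(u,e)\quad\text{for all }g\in G.$$
If $u\le e$, then Lemma \ref{lem:ax} applies to $b$ because $u>\delta$. If $u>e$, put $b'=b^{p^2}$. Two more applications of (\ref{eq:power}) give $v(g(b')/b'-1)\ge3e$, so Lemma \ref{lem:ax} applies to $b'$. In both cases $p^{s+2}(u+1)$ is an integer.\hfill$\square$

\section{Powers of ramification subgroups.}
\label{s:powers}

To use Proposition \ref{prop:denominator} we need a lower bound on $h$. As in Sen's work \cite{Sen}, we obtain it by applying the abelian theory to sections of the Galois group. The first step is to find a subgroup with enough abelian sections.

\begin{lemma}
\label{lem:subgroup}
Let $G$ be a finite $p$-group of rank at most $d$, and put $c=\lceil\log_2d\rceil$. There is a normal subgroup $H$ of $G$, of index at most $p^{d(2c+4)}$, with the following property. If $M\subset H$ is normal in $G$, then $M/\mho_4(M)$ is abelian.
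\end{lemma}

\begin{proof}
Take $H=\mho_{c+3}(G)$. The group $G/H$ has rank at most $d$ and exponent dividing $p^{c+3}$. By a theorem of Lubotzky and Mann \cite[Thm.~2.13]{DDMS}, it has a powerful subgroup of index at most $p^{d(c+1)}$. That subgroup is a product of at most $d$ cyclic subgroups \cite[Cor.~2.8]{DDMS}, so its order is at most $p^{d(c+3)}$. This gives the bound on $[G:H]$.

Let $B$ be an abelian group with $d$ generators which is killed by $p^4$, and let $\sigma$ be an automorphism of $B$ of $p$-power order. Then $\sigma$ is unipotent on $B/pB$, which has dimension at most $d\le p^c$. So $\tau=\sigma^{p^c}$ satisfies $(\tau-1)B\subset pB$. By induction and the binomial theorem, $(\tau^{p^i}-1)B\subset p^{i+1}B$. Hence $\sigma^{p^{c+3}}=1$.

Now let $M\subset H$ be normal in $G$. On dividing by $\mho_4(M)$, we may assume that $M$ has exponent dividing $p^4$. Suppose that $M$ is larger than its center $Z(M)$. Choose a normal subgroup $B$ of $G$ with $Z(M)\subset B\subset M$ and $[B:Z(M)]=p$. Then $B$ is abelian, so $H$ centralizes $B$ by the previous paragraph. Since $M\subset H$, this gives $B\subset Z(M)$, a contradiction.
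\end{proof}

\begin{hyp}
\label{hyp:H}
$L/K$ is an $H$-extension, where $H$ is a non-trivial $p$-group of rank at most $d$. For every $x>0$ the group $H^x/\mho_4(H^x)$ is abelian.
\end{hyp}

Define an increasing bijection $\nu$ of $(0,\infty)$ by $\nu(x)=x+\min(x/2,e)$.

\begin{prop}
\label{prop:sen}
Under Hypothesis \ref{hyp:H}, one has $\mho_1(H^x)\subset H^{\nu(x)}$ for all $x>0$.
\end{prop}

\begin{proof}
Put $x_i=\nu^i(x)$ for $i\in\Z$. We show by induction that
\begin{equation}
\label{eq:induct}
\mho_1(H^{x_i})\subset H^{x_{i+1}}.
\end{equation}
As $i\to-\infty$ we have $x_i\to0$. Since $H^1=H$, the inclusion (\ref{eq:induct}) holds for all sufficiently negative $i$. Assume that it holds for $i-2$ and $i-1$.

We first check that
\begin{equation}
\label{eq:steps}
x_{i+1}-x_i=\min(x_i/2,e)\le x_i-x_{i-2}.
\end{equation}
This is clear if one of $x_i-x_{i-1}$ and $x_{i-1}-x_{i-2}$ equals $e$. Otherwise $x_{i-2}=4x_i/9$, and the right side is $5x_i/9$.

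Put $M=H^{x_{i-2}}$ and $N=H^{x_i}$. Let $E$ be the fixed field of $M$, let $n=[E:K]$, and let $\psi$ be the inverse of $\varphi_{E/K}$. On $[x_{i-2},\infty)$ the function $\psi$ is linear of slope $n$, and $M^{\psi(y)}=H^y$ for $y$ in this interval by (\ref{eq:trans}). In particular $\psi(x_i)\ge n(x_i-x_{i-2})$. So (\ref{eq:steps}) gives
$$\psi(x_{i+1})=\psi(x_i)+n(x_{i+1}-x_i)\le\min\bigl(2\psi(x_i),\ \psi(x_i)+ne\bigr).$$
The absolute ramification index of $E$ is $ne$. Applying Lemma \ref{lem:abelian} to the abelian extension of $E$ with group $M/\mho_4(M)$, we get
$$\mho_1(N)\subset H^{x_{i+1}}\cdot\mho_4(M).$$

By the induction hypothesis, $g^{p^2}\in N$ for all $g\in M$. Hence $\mho_4(M)\subset\mho_1(\mho_1(N))$. It follows that the image of $\mho_1(N)$ in $H/H^{x_{i+1}}$ is a finite $p$-group generated by the $p$-th powers of its elements. Such a group is trivial, which proves (\ref{eq:induct}).
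\end{proof}

\begin{cor}
\label{cor:H}
Under Hypothesis \ref{hyp:H}, the largest break $u$ of $L/K$ satisfies $p^{d+4}u\in\Z$.
\end{cor}

\begin{proof}
Suppose $x>\nu^{-1}(u)$. Then $\mho_1(H^x)=1$ by Proposition \ref{prop:sen}. So $H^x$ is elementary abelian by Hypothesis \ref{hyp:H}, and $|H^x|\le p^d$. Since $u-\nu^{-1}(u)=\min(u/3,e)$, the integral in (\ref{eq:basic}) gives
$$h\ge p^{-d}\min(u/3,e).$$
Proposition \ref{prop:denominator} therefore applies with $s=d+2$.
\end{proof}

\section{Proof of Theorem \ref{thm:rank}.}
\label{s:proofrank}

We may assume $u>0$. After passing to a quotient of $G$, we may assume that $u$ is the largest break. Then $G^u=G_l$ is elementary abelian of order $p^j$ with $1\le j\le d$. Since $|C|$ is prime to $p$, it suffices to prove
\begin{equation}
\label{eq:two}
|P|\,(p^j-1)\,u\in\Z\qquad\text{and}\qquad p^{s(d)}\,|C|\,u\in\Z .
\end{equation}

For $i\ge1$, the group $C$ acts on $G_i/G_{i+1}$ through a group of scalars of order $|C|/\gcd(i,|C|)$. These scalars act freely on the non-trivial elements. So $|C|$ divides $i\cdot([G_i:G_{i+1}]-1)$. By (\ref{eq:basic}),
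$$|G|\,u=l+\sum_{i\ge1}i\,|G_{i+1}|\,([G_i:G_{i+1}]-1)\equiv l\pmod{|C|}.$$
Since $|C|$ divides $l(p^j-1)$, the first assertion in (\ref{eq:two}) follows.

The number $|C|u$ is the largest break of $L/L^P$. So for the second assertion we may assume $G=P$. Let $H$ and $c$ be as in Lemma \ref{lem:subgroup}, and put $E=L^H$. Then $u=\varphi_{E/K}(u')$, where $u'=\varphi_{L/E}(l)$.

If $H\cap G_l=1$, then $u$ is a break of $E/K$. In that case $u'$ is a jump of the lower filtration of $G/H$, so it is an integer. If $H\cap G_l\ne1$, then $u'$ is the largest break of $L/E$. The ramification subgroups of $H$ are normal in $G$ by (\ref{eq:trans}), so $L/E$ satisfies Hypothesis \ref{hyp:H}. By Corollary \ref{cor:H}, we have $p^{d+4}u'\in\Z$ in both cases.

Formula (\ref{eq:herbrand}) for $E/K$ now shows that $[G:H]\,p^{d+4}u\in\Z$. Since $d(2c+4)+d+4=s(d)$, this proves (\ref{eq:two}).\hfill$\square$
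\medbreak

The next bound is due to P.~Hall; see \cite[Lemma 5]{Roseblade}.

\begin{lemma}
\label{lem:hall}
A $p$-group of automorphisms of a finite abelian $p$-group of rank $r$ has rank at most $r(5r-1)/2$.
\end{lemma}

Corollary \ref{cor:GL} follows on taking $d=n(5n-1)/2$ and $D=p^{s(d)}\prod_{j=1}^d(p^j-1)$.

\section{Breaks associated to abelian normal subgroups.}
\label{s:twist}

The following hypothesis is in force throughout this section. We use the notation $\theta_f$, $\omega(f)$, $\|\cdot\|$ and $\sw$ of the Appendix for the field $L$.

\begin{hyp}
\label{hyp:twist}
$K=k((t))$, and $G$ is a non-trivial $p$-group with cyclic center. The extension $L/K$ is defined by a surjection $\alpha:\Gamma_K\to G$. The group $A$ is a non-trivial abelian normal subgroup of $G$ killed by $p^n$, and $\lambda:A\to\Z/p^n$ is a homomorphism. We write $A$ additively, and we write $ga$ for the conjugate of $a\in A$ by $g\in G$.
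\end{hyp}

For $1\le m\le n$ define $\lambda_m:A[p^m]\to\Z/p^m$ by $p^{n-m}\lambda_m=\lambda$. Let $Y$ be the subgroup of $W_n(L)$ generated by the vectors
\begin{equation}
\label{eq:generators}
V^{n-m}\Bigl(\sum_{g\in G}\lambda_m(ga)\,g(b)\Bigr),\qquad 1\le m\le n,\quad a\in A[p^m],\quad b\in W_m(L).
\end{equation}
This group is stable under multiplication by the Teichm\"uller representatives of elements of $K$.

\begin{prop}
\label{prop:twist}
Suppose $f\in Y$ and $\omega(f)=w\,dt/t$ with $w\ne0$. For every sufficiently large integer $N$, there is a $G$-extension of $K$ having $p^nN-v(w)$ as a break.
\end{prop}

\begin{proof}
Let $\Gamma_K$ act on $A$ through $\alpha$. For a continuous cocycle $c:\Gamma_K\to A$, the map $\alpha_c(\gamma)=c(\gamma)\alpha(\gamma)$ is a homomorphism to $G$. Its restriction to $\Gamma_L$ is the homomorphism $c|_{\Gamma_L}$. If $c|_{\Gamma_L}$ maps onto $A$, then $\alpha_c$ maps onto $G$.

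Let $a$ and $b$ be as in (\ref{eq:generators}). The corestriction to $K$ of $a\,\theta_b\in H^1(\Gamma_L,A)$ restricts to $\sum_g(ga)\,\theta_{g(b)}$ on $\Gamma_L$. Composing with $\lambda$ gives the character of the vector (\ref{eq:generators}). By additivity, the character of each element of $Y$ has the form $\lambda\circ c|_{\Gamma_L}$ for some cocycle $c$.

We next arrange surjectivity. Let $R$ exceed the number of subgroups of $A$. Lemma \ref{lem:exist}(a), applied to $A^R\rtimes G\to G$, gives cocycles $c_1,\dots,c_R$ which together map $\Gamma_L$ onto $A^R$. Let $c$ be any cocycle. Two of the homomorphisms $(c+c_i)|_{\Gamma_L}$ have the same image, and their difference is surjective. So $(c+c_i)|_{\Gamma_L}$ is surjective for some $i$.

Now put $f_N=[t^{-pN}]f\in Y$. Then $\|f_N\|=\|f\|+|G|p^nN$ and $\omega(f_N)=t^{-p^nN}\omega(f)$. By (\ref{eq:dlog}),
$$j_N:=\|\omega(f_N)\|=|G|\,(p^nN-v(w)-\delta).$$
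For large $N$, Lemma \ref{lem:witt} gives $\sw(\theta_{f_N})=j_N$. We take $N$ so large that $j_N$ also exceeds $l$ and all the numbers $\sw(\lambda\circ c_i|_{\Gamma_L})$. Choose $c$ with $\lambda\circ c|_{\Gamma_L}=\theta_{f_N}$, and choose $i$ so that $c'=c+c_i$ maps $\Gamma_L$ onto $A$. Then $\alpha_{c'}$ defines a $G$-extension $L'/K$.

The character $\lambda\circ c'|_{\Gamma_L}$ factors through $\Gal(LL'/L)$, and its largest break is $j_N$. So $j_N$ is a break of $LL'/L$. By (\ref{eq:trans}),
$$u'=\varphi_{L/K}(j_N)=\delta+j_N/|G|=p^nN-v(w)$$
is a break of $LL'/K$. It exceeds all the breaks of $L/K$. Hence $\Gal(LL'/K)^{u'}$ lies in $\Gal(LL'/L)$, which injects into $\Gal(L'/K)$. Thus $u'$ is a break of $L'/K$.
\end{proof}

Let $\partial$ be the derivation $t\,d/dt$ of $L$. It commutes with $G$.

\begin{cor}
\label{cor:elementary}
Suppose $A$ is elementary abelian of rank $r$, and that the breaks of all $G$-extensions of $K$ lie in $D^{-1}\Z$. Then $(p-1)r\le pD$.
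\end{cor}

\begin{proof}
Take $n=1$. Every non-trivial normal subgroup of $G$ contains the unique central subgroup of order $p$. Choose $\lambda$ to be non-zero on this subgroup. The kernel of the map
$$A\to\F_p[G],\qquad a\mapsto\sum_{g\in G}\lambda(ga)\,g$$
is normal in $G$ and contained in $\ker\lambda$, so it is trivial. The image $I$ is a right ideal of dimension $r$.

We have $\omega(Y)=S\cdot dt/t$, where $S=I\cdot\partial L$. Since $L=L^p(t)$, we have $\partial L=\bigoplus_{i=1}^{p-1}t^iL^p$. By the normal basis theorem for $L^p/K^p$, this is a free $K^p[G]$-module of rank $p-1$. So $S$ is a $K^p$-vector space of dimension $(p-1)r$.

By Proposition \ref{prop:twist}, the valuations of the non-zero elements of $S$ lie in $D^{-1}\Z$. They therefore occupy at most $pD$ classes modulo $p\Z$. Choose one element of $S$ for each class which occurs. The fields $K^p$ and $L$ have the same residue field. So the valuation of any non-zero element of $S$ can be raised by subtracting a $K^p$-multiple of a chosen element. As $K^p$ is complete, the chosen elements span $S$. Hence $(p-1)r\le pD$.
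\end{proof}

\begin{cor}
\label{cor:fourtwo}
Suppose $p=2$ and $A\cong\Z/4\times\Z/2$. Then some $G$-extension of $K$ has a non-integral break.
\end{cor}

\begin{proof}
Write $A=\langle x\rangle\oplus\langle y\rangle$, with $x$ of order $4$ and $y$ of order $2$. Take $n=2$, $\lambda(x)=1$ and $\lambda(y)=0$.

Each $gx$ has order $4$, so each $\lambda(gx)$ is odd. Choose $\xi\in L$ with $\Tr_{L/K}(\xi)=1$, and put
$$f_1=\sum_{g\in G}\lambda(gx)\,g([t\xi^2])\in Y.$$
Since $\omega([t\xi^2])=t^2\xi^4\,dt/t$, we have $\omega(f_1)=t^2\,dt/t$.

The element $2x$ is central in $G$. The element $y$ is not, because the center is cyclic. So the centralizer $T$ of $y$ has index $2$, and $gy=y+2x$ for $g\notin T$. Thus $\lambda_1(gy)$ is $0$ for $g\in T$ and $1$ for $g\notin T$. Let $E=L^T$. Since $\Tr_{L/E}$ is surjective, (\ref{eq:generators}) with $m=1$ and $a=y$ shows that $Y$ contains $V(E)$.

Write $E=K(\eta)$, where $\eta^2+\eta=\beta\in K$ and $v(\beta)=-m_0$ with $m_0$ odd and positive. Then $\partial\eta=\partial\beta$ has valuation $-m_0$. Put $b=t^2/\partial\beta\in K$. Its valuation $m_0+2$ is odd, so $v(\partial b)=m_0+2$. For $f_2=V(b\eta)\in Y$ we have
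$$\omega(f_2)=d(b\eta)=(\eta\,\partial b+t^2)\,dt/t .$$
Hence $\omega(f_1+f_2)=\eta\,\partial b\cdot dt/t$. The valuation of $\eta\,\partial b$ is $2+m_0/2$, which is not an integer. The corollary now follows from Proposition \ref{prop:twist}.
\end{proof}

\section{The $2$-groups of maximal class.}
\label{s:maxclass}

In this section $p=2$. If $E/K$ is quadratic with break $m$, then $\varphi_{E/K}(x)$ equals $x$ for $x\le m$ and $(x+m)/2$ for $x\ge m$. As noted in the introduction, the following proposition can also be read off from \cite[\S 15]{CGH2}.

\begin{prop}
\label{prop:maxclass}
Let $G$ be one of the groups in (2)--(4) of Theorem \ref{thm:classify}(b). Then every $G$-extension $L/K$ of characteristic $2$ has integral breaks.
\end{prop}

\begin{proof}
The center $Z$ of $G$ has order $2$, and $G/Z$ is dihedral or a Klein four group. Every non-trivial ramification group contains $Z$. So every break other than the largest is a break of $L^Z/K$. By induction and the Hasse--Arf theorem, it suffices to treat the largest break $u$. Note that $G^u=Z$.

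Suppose first that $G=D_8$. Let $E$ be the fixed field of a Klein four subgroup. The break of $E/K$ and the largest break $j$ of $L/E$ are odd by Artin--Schreier theory. So $u=\varphi_{E/K}(j)$ is an integer.

Now let $|G|=2^{n+1}$ with $n\ge3$. Let $H$ be the cyclic subgroup of index $2$ and let $E=L^H$. Let $m$ be the break of $E/K$, which is odd. Choose a reduced vector $f\in W_n(E)$ whose character $\theta_f$ defines $L/E$, and put
$$j=\sw(\theta_f),\qquad j'=\sw(2\theta_f).$$
The last non-trivial ramification group of the non-abelian dihedral group $G/Z$ is central, so it lies in $H/Z$. Hence the largest break of $L^Z/K$ exceeds $m$ and equals $\varphi_{E/K}(j')$. This shows that
\begin{equation}
\label{eq:jm}
j\ge j'>m .
\end{equation}
Thus $u=(j+m)/2$, and we must show that $j$ is odd. Suppose that $j$ is even. Then $j=2j'$ by (\ref{eq:schmid}).

Let $\tau$ generate $\Gal(E/K)$. It acts on $H$ as multiplication by $-1$ or $-1+2^{n-1}$. Since $n\ge3$, the character $\theta_{\tau f-f}$ is an odd multiple of $2\theta_f$. So
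\begin{equation}
\label{eq:first}
\sw(\theta_{\tau f-f})=j'.
\end{equation}

We compute this number in a second way. We have $f=\sum_iV^i[f_i]$ and $\tau f_i=f_i(1+\epsilon_i)$ with $v_E(\epsilon_i)\ge m$. So
$$\tau f-f=\sum_iV^i\bigl([f_i]\,([1+\epsilon_i]-1)\bigr).$$
All components of $[1+\epsilon_i]-1$ lie in $\epsilon_iO_E$. It follows that $\|\tau f-f\|\le j-m$.

Write $\omega(f)=w\,dt/t$. By (\ref{eq:schmid}) and (\ref{eq:dlog}), we have $v_E(w)=-j-m$, which is odd. Hence $v_E(\tau w-w)=v_E(w)+m=-j$, and so $\|\omega(\tau f-f)\|=j-m$. Lemma \ref{lem:witt} now gives $\sw(\theta_{\tau f-f})=j-m$. Comparing with (\ref{eq:first}) and using $j=2j'$, we find $j'=m$. This contradicts (\ref{eq:jm}).
\end{proof}

The situation in characteristic $0$ is different.

\begin{lemma}
\label{lem:D8}
Every local field $K$ of characteristic $0$ and residue characteristic $2$ has a $D_8$-extension with a non-integral break.
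\end{lemma}

\begin{proof}
Let $E=K(\varpi)$ with $\varpi^2=t$. The break of $E/K$ is $v_E(2)=2e$. The element $x=\sqrt{1\pm\varpi}-1$ is a root of the Eisenstein polynomial $X^2+2X\mp\varpi$, whose other root is $-2-x$. So the break of $E(x)/E$ is $4e-1$.

Let $L=E(\sqrt{1+\varpi},\sqrt{1-\varpi})$. The largest break of $L/E$ is $4e-1$, so $L/K$ has the break $\varphi_{E/K}(4e-1)=3e-1/2$. The field $L$ is the splitting field of $(X^2-1)^2-t$, so $\Gal(L/K)$ embeds in $D_8$. It is not abelian, by the Hasse--Arf theorem, and therefore equals $D_8$.
\end{proof}

\section{Proofs of Theorems \ref{thm:classify} and \ref{thm:converse}.}
\label{s:end}

We first dispose of the tame part.

\begin{lemma}
\label{lem:tame}
If $C$ acts non-trivially on $P$, then every $(P\rtimes C)$-extension has a non-integral break.
\end{lemma}

\begin{proof}
Since $|C|$ is prime to $p$, the action of $C$ on the Frattini quotient of $P$ is non-trivial and semisimple. So there is a quotient $B\rtimes C$ in which $B$ is a non-trivial simple $\F_p[C]$-module. The lower filtration of this quotient has a single positive jump $l$, and the corresponding break is $l/|C|$. As $C$ acts on $B$ through the $l$-th power of a character, $|C|$ does not divide $l$.
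\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:classify}.}
\medbreak
By Lemma \ref{lem:exist}, there are $G$-extensions in both characteristics. So by Lemma \ref{lem:tame} we may assume $G=P\times C$. The $G$-extensions of $K$ are then the composita of the $P$-extensions with the tame extension of degree $|C|$. Their positive breaks are those of the $P$-extensions. We may therefore assume $G=P$.

We prove (b) first. By Corollary \ref{cor:quot}, it suffices to show that a $p$-group $G$ with cyclic center is a Hasse--Arf group in characteristic $p$ exactly when it appears in (1)--(4). The groups listed there are Hasse--Arf groups by the Hasse--Arf theorem and Proposition \ref{prop:maxclass}. The group $Q_8$ is not, by Example \ref{ex:sharp}.

Let $G$ be any other $p$-group with cyclic center. A $p$-group whose abelian normal subgroups are all cyclic is cyclic, dihedral, semi-dihedral or generalized quaternion \cite[Thm.~5.4.10]{Gorenstein}. So $G$ has a normal subgroup $U\cong(\Z/p)^2$. If $p$ is odd, then $2(p-1)>p$, and Corollary \ref{cor:elementary} shows that $G$ is not a Hasse--Arf group.

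Suppose $p=2$. The centralizer of $U$ has index $2$, and $|G|>8$ because $G\ne D_8$. So there is a normal subgroup $A$ of $G$ of order $8$ which contains $U$ and centralizes it. This $A$ is abelian, so it is $(\Z/2)^3$ or $\Z/4\times\Z/2$. By Corollary \ref{cor:elementary} in the first case and Corollary \ref{cor:fourtwo} in the second, $G$ is not a Hasse--Arf group. This proves (b).

For (a), we must show that a non-abelian $p$-group $G$ has a non-integral break in characteristic $0$. If it has one in characteristic $p$, this follows from Lemma \ref{lem:exist}(c). Otherwise we apply (b) to the image of an irreducible representation of degree greater than $1$. This shows that $p=2$ and that $G$ has a quotient listed in (2)--(4). Each such group maps onto $D_8$. Lemmas \ref{lem:D8} and \ref{lem:exist}(a) now give the required extension.\hfill$\square$

\medbreak
\noindent{\bf Proof of Theorem \ref{thm:converse}.}
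\medbreak
The breaks of a $p$-extension lie in $\Z[1/p]$. So the upper bound follows from Corollary \ref{cor:quot} and Theorem \ref{thm:rank}.

For the lower bound, let $\overline G$ be a quotient of $G$ with cyclic center and rank $\rho(G)$. Let $B$ be a maximal abelian normal subgroup of $\overline G$, and let $r$ be its rank. Since $B$ is its own centralizer, $\overline G/B$ embeds in $\mathrm{Aut}(B)$. By Lemma \ref{lem:hall},
$$\rho(G)\le r+r(5r-1)/2\le3r^2 .$$
By Corollary \ref{cor:quot}, the breaks of all $\overline G$-extensions of $k((t))$ lie in $D(G)^{-1}\Z$. Corollary \ref{cor:elementary}, applied to $A=B[p]$, gives $r\le2D(G)$. Hence $\rho(G)\le12D(G)^2$.\hfill$\square$

\section{Appendix: Conductors of Witt vectors.}
\label{s:witt}

This material is standard; see \cite[\S 3]{Kato} and \cite{Garuti}. Let $E$ be a local field of characteristic $p$, with normalized valuation $v_E$ and uniformizer $\varpi$. We write $F$, $V$ and $[\,\cdot\,]$ for the Frobenius, the Verschiebung and the Teichm\"uller map.

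Artin--Schreier--Witt theory attaches to each $f=(f_0,\dots,f_{n-1})\in W_n(E)$ a character $\theta_f:\Gamma_E\to\Z/p^n$. The map $f\mapsto\theta_f$ is additive and surjective, with kernel $(F-1)W_n(E)$. The map $V$ corresponds to the inclusion $\Z/p^{n-1}\to\Z/p^n$, and dropping the last component corresponds to reduction modulo $p^{n-1}$. Let $\sw(\theta)$ be the largest break of the extension defined by $\theta$, with $\sw(0)=0$.

Define
$$\|f\|=\max_i\bigl(-p^{n-1-i}v_E(f_i)\bigr),\qquad\omega(f)=\sum_if_i^{\,p^{n-1-i}-1}\,df_i ,$$
and put $\|w\,d\varpi/\varpi\|=-v_E(w)$ for $w\in E$. The map $\omega$ is additive and vanishes on $FW_n(E)$. Moreover
$$\|f\pm f'\|\le\max(\|f\|,\|f'\|),\qquad\|\omega(f)\|\le\|f\| .$$

Call $f$ \emph{reduced} if each $f_i$ is integral or has valuation prime to $p$. If $f$ is reduced and $\|f\|>0$, then
\begin{equation}
\label{eq:schmid}
\sw(\theta_f)=\|f\|=\|\omega(f)\| .
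\end{equation}
The first equality is Schmid's formula; see \cite[Thm.~1.1]{Garuti}. The second holds because the positive numbers among the $-p^{n-1-i}v_E(f_i)$ are distinct.

\begin{lemma}
\label{lem:witt}
Every character $\Gamma_E\to\Z/p^n$ is represented by a reduced vector. If $f\in W_n(E)$ is any vector with $\|\omega(f)\|>\max(0,\|f\|/p)$, then $\sw(\theta_f)=\|\omega(f)\|$.
\end{lemma}

\begin{proof}
Suppose $f$ is not reduced. Let $f_i$ be the first component with a pole of order divisible by $p$, and let $b^p$ be its leading term. Subtract $(F-1)V^i[b]$ from $f$. This lowers the order of the pole of $f_i$ and leaves the earlier components unchanged. It does not increase $\|f\|$, and $\|V^i[b]\|\le\|f\|/p$.

After finitely many such steps we reach a reduced vector $f^*=f-(F-1)f'$ with $\|f'\|\le\|f\|/p$. We have $\theta_{f^*}=\theta_f$ and $\omega(f^*)=\omega(f)+\omega(f')$. Under the stated inequality, $\|\omega(f^*)\|=\|\omega(f)\|>0$. The lemma follows from (\ref{eq:schmid}) applied to $f^*$.
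\end{proof}

\end{document}
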